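\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[A sharp converse theorem for cycle integrals]{A sharp converse theorem for cycle integrals of weakly holomorphic modular forms}
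\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F11, 11F37, 11F67}
\keywords{Cycle integrals, harmonic weak Maass forms, period polynomials, hyperbolic Poincar\'e series}

\begin{abstract}
Bringmann, Guerzhoy, and Kane found an identity between the cycle integrals of the two weight $2k$ forms attached to a harmonic weak Maass form. We remove their cuspidality hypothesis and show that $\dim M_{2k}+\dim S_{2k}$ explicit instances of the identity characterize such pairs of forms. This number is minimal, and the instances may be picked freely from two progressions of quadratic forms which do not depend on $k$. One consequence is an explicit basis of $S_{2k}$ consisting of hyperbolic Poincar\'e series. We also give a version for all cofinite Fuchsian groups with cusps. The main tool is a $2$-adic valence bound for period polynomials.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

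Integrals of modular forms along geodesics appear as the Fourier coefficients of Shintani's lift \cite{Shintani}, and they define rational structures on spaces of cusp forms, as shown by Kohnen and Zagier \cite{KZ} and by Katok \cite{Katok}. Throughout, $k\geq2$ is an integer. We write $S_{2k}\subset M_{2k}\subset M_{2k}^!$ for the spaces of cusp forms, holomorphic modular forms, and weakly holomorphic modular forms of weight $2k$ on $\SL_2(\Z)$. For $f\in M_{2k}^!$ and an integral binary quadratic form $Q=[a,b,c]$ of positive discriminant, the \emph{cycle integral} is
\[
\CC(f;Q):=\int_{C_Q}f(z)Q(z,1)^{k-1}\,dz .
\]
Here $z=x+iy$, and $C_Q$ is the geodesic $a|z|^2+bx+c=0$ modulo the stabilizer of $Q$. For square discriminants the integral is regularized as in Section \ref{sec:periods}.

Let $H_{2-2k}$ be the space of \emph{harmonic weak Maass forms} of weight $2-2k$, with at most linear exponential growth at the cusp \cite{BF}. It is mapped to $M_{2k}^!$ both by $\xi_{2-2k}:=2iy^{2-2k}\overline{\frac{\partial}{\partial\overline z}}$ and by $\DD^{2k-1}$, where $\DD:=\frac1{2\pi i}\frac{\partial}{\partial z}$. Suppose that $f=\DD^{2k-1}(\cM)$ and $g=\xi_{2-2k}(\cM)$ with $\cM\in H_{2-2k}$. Assuming that $g$ is a cusp form, Bringmann, Guerzhoy, and Kane \cite[Theorem 1.1]{BGK} proved that every $Q$ satisfies
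\begin{equation}\label{eqn:id}
\CC(g;Q)=-\frac{(4\pi)^{2k-1}}{(2k-2)!}\,\overline{\CC(f;Q)}.
\end{equation}
For non-square discriminants, Alfes-Neumann and Schwagenscheidt \cite{AS1,AS2} extended this to all $\cM\in H_{2-2k}$ and to other iterated derivatives. They also report in \cite{AS2} a cohomological proof due to Funke.

We ask which instances of \eqref{eqn:id} force two given forms $f$ and $g$ to come from a common $\cM$. Katok \cite{Katok,KatokFinite} showed that a cusp form is determined by its cycle integrals and gave finite sets of geodesics which suffice. Goldman and Millson \cite{GM} proved a corresponding generation theorem in Eichler--Shimura homology; see Bekki and Sakamoto \cite{BS} for a $p$-adic refinement. These results provide spanning sets. For Fourier coefficients one has much more, since the first $\dim M_{2k}$ of them form a basis of the dual of $M_{2k}$. Our main theorem is an analogue of this fact for cycle integrals. Set $d_k:=\dim S_{2k}$ and, for $j\in\N=\{1,2,\dots\}$,
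\[
A_j:=[1,\,4j+2,\,1],\qquad B_j:=[9,\,72j+6,\,32j+1].
\]

\begin{theorem}\label{thm:main}
For $f,g\in M_{2k}^!$, the following are equivalent.
\begin{enumerate}
\item There exists $\cM\in H_{2-2k}$ with $\DD^{2k-1}(\cM)=f$ and $\xi_{2-2k}(\cM)=g$.
\item The identity \eqref{eqn:id} holds for every $Q$ of positive discriminant, square or not.
\item The identity \eqref{eqn:id} holds for at least $d_k+1$ of the forms $A_j$ and for at least $d_k$ of the forms $B_j$.
\end{enumerate}
There is no set of fewer than $2d_k+1$ quadratic forms on which \eqref{eqn:id} implies \textup{(1)} for all $f$ and $g$.
\end{theorem}

The theorem and its proof have the following consequences, the second of which is a hyperbolic counterpart of Petersson's basis of parabolic Poincar\'e series. We write $\sim$ for $\SL_2(\Z)$-equivalence.

\begin{corollary}\label{cor:basis}
\leavevmode
\begin{enumerate}
\item A form $f\in M_{2k}^!$ lies in $\DD^{2k-1}(M_{2-2k}^!)$ if and only if its cycle integrals for $A_1,\dots,A_{d_k+1}$ and $B_1,\dots,B_{d_k}$ vanish.
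\item Any $d_k$ of the series $\sum_{Q\sim A_j}Q(z,1)^{-k}$, $j\in\N$, form a basis of $S_{2k}$.
\end{enumerate}
\end{corollary}

The method also applies to a cofinite Fuchsian group $\Gamma\subset\SL_2(\R)$ which has a cusp and contains $-1$. For hyperbolic $\gamma=\sm abcd\in\Gamma$, put $Q_\gamma:=[c,d-a,-b]$ and
\[
\CC(f;\gamma):=\int_{z_0}^{\gamma z_0}f(z)Q_\gamma(z,1)^{k-1}\,dz,
\]
so that it makes sense to say that \eqref{eqn:id} holds for $\gamma$. By a \emph{progression} we mean a sequence $(P^j\gamma)_{j\in\N}$ of hyperbolic elements, where $P,\gamma\in\Gamma$ and $P$ is parabolic. Choose $\varrho$ generators of $\Gamma/\{\pm1\}$, two of which are parabolic with different fixed points. This is always possible.

\begin{theorem}\label{thm:general}
There are progressions $\cP_i,\cP_i'$ $(1\le i\le\varrho-1)$, given explicitly in Section \ref{sec:general} and independent of $k$, for which the following conditions on $f,g\in M_{2k}^!(\Gamma)$ are equivalent.
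\begin{enumerate}
\item There exists $\cM\in H_{2-2k}(\Gamma)$ with $\DD^{2k-1}(\cM)=f$ and $\xi_{2-2k}(\cM)=g$.
\item The identity \eqref{eqn:id} holds for every hyperbolic $\gamma\in\Gamma$.
\item The identity \eqref{eqn:id} holds for at least $k+1$ members of $\cP_1$ and $k-2$ members of $\cP_1'$ and, for each $i\geq2$, for at least $k$ members of $\cP_i$ and $k-1$ members of $\cP_i'$.
\end{enumerate}
If $\Gamma$ has no elliptic points and at least three cusps, then the generators can be chosen so that the total number $(\varrho-1)(2k-1)$ of conditions in \textup{(3)} equals $\dim M_{2k}(\Gamma)+\dim S_{2k}(\Gamma)$, which is minimal.
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item For closed geodesics, the equivalence of (1) and (2) is essentially contained in the work cited above. The new content of both theorems lies in (3). For periods along the imaginary axis, an explicit basis of the dual of $S_{2k}$ was found by Fukuhara \cite{Fukuhara}, and Wang \cite{Wang} studies independence of such periods by counting real zeros. We know of no earlier explicit basis, valid in all weights, which consists of closed geodesics.
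\item The first $d_k+1$ forms $A_j$ and the first $d_k$ forms $B_j$ have discriminant less than $144k^2$. We do not claim that this size is optimal.
\item One cannot replace the $A_j$ by arbitrary forms $[1,m,1]$ with $m\geq3$. Indeed, $[1,3,1]$ is equivalent to its negative, so its cycle integrals vanish for odd $k$.
\item The last statement of Theorem \ref{thm:general} covers $\pm\Gamma(N)$ for $N\ge2$, $\pm\Gamma_1(N)$ for $N\geq4$, and $\Gamma_0(N)$ for all composite $N$ for which there are no elliptic points. For groups with elliptic points or fewer than three cusps, we obtain the minimal count only for $\SL_2(\Z)$.
\end{enumerate}
\end{remarks}

Section \ref{sec:periods} expresses \eqref{eqn:id} along a progression as the vanishing of a rational function. In Section \ref{sec:main} we count the zeros of this function in a $2$-adic disc and deduce Theorem \ref{thm:main} and Corollary \ref{cor:basis}. Theorem \ref{thm:general} is proved in Section \ref{sec:general}.

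\section{Cycle integrals and period functions}\label{sec:periods}

Let $\Gamma$ be as above, fix $f,g\in M_{2k}^!(\Gamma)$, and set $n:=k-1$ and $\kappa:=(4\pi)^{2k-1}/(2k-2)!$. Let $V$ be the space of complex binary forms of degree $2n$ in $X,Y$. Matrices act on homogeneous functions by $F|\sm abcd:=F(aX+bY,cX+dY)$. Choose a $V$-valued function $\Phi$ on the upper half-plane with
\[
d\Phi=\kappa f(z)(X-zY)^{2n}\,dz+\overline{g(z)}(X-\overline zY)^{2n}\,d\overline z .
\]
By modularity, $\phi(\gamma):=\Phi(\gamma z)|\gamma-\Phi(z)$ does not depend on $z$ for $\gamma\in\Gamma$. It is a cocycle, that is, $\phi(\gamma\delta)=\phi(\gamma)|\delta+\phi(\delta)$. Adding a constant $E\in V$ to $\Phi$ changes $\phi$ by the coboundary $\gamma\mapsto E|\gamma-E$.

\begin{lemma}\label{lem:cobound}
There exists $\cM\in H_{2-2k}(\Gamma)$ with $\DD^{2k-1}(\cM)=f$ and $\xi_{2-2k}(\cM)=g$ if and only if $\phi$ is a coboundary.
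\end{lemma}

\begin{proof}
Let $\cM(z)$ be the value of $(-2i)^{1-2k}\Phi(z)$ at $(X,Y)=(z,1)$. Differentiation gives
\[
\DD^{2k-1}(\cM)=(4\pi)^{1-2k}(2n)!\,\kappa f=f,\qquad \xi_{2-2k}(\cM)=g.
\]
Two solutions of these equations differ by a polynomial in $z$ of degree at most $2n$, so every solution arises from some choice of $\Phi$. Each solution is harmonic, since $g$ is holomorphic, and the integral representation shows that it grows at most linearly exponentially in vertical strips at each cusp. Finally,
$\cM|_{2-2k}\gamma-\cM=(-2i)^{1-2k}\phi(\gamma)(z,1)$. Hence a modular solution exists exactly when $\phi=0$ for some choice of $\Phi$.
\end{proof}

For a quadratic form $Q$, let $\Lambda_Q$ be the linear functional on $V$ with $\Lambda_Q((X-zY)^{2n})=Q(z,1)^n$ for all $z\in\C$. Then $\Lambda_{Q|\gamma}(F|\gamma)=\Lambda_Q(F)$ for $\gamma\in\SL_2(\R)$. Since $Q_\gamma|\gamma=Q_\gamma$, every hyperbolic $\gamma\in\Gamma$ satisfies
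\begin{equation}\label{eqn:defect}
\kappa\,\CC(f;\gamma)+\overline{\CC(g;\gamma)}=\Lambda_{Q_\gamma}(\phi(\gamma)).
\end{equation}
Thus \eqref{eqn:id} holds for $\gamma$ exactly when the right-hand side vanishes. If $\Gamma=\SL_2(\Z)$ and $\gamma$ fixes $Q$, then $\CC(\,\cdot\,;Q)$ is a non-zero real multiple of $\CC(\,\cdot\,;\gamma)$, so \eqref{eqn:id} for $Q$ and for $\gamma$ are equivalent.

If $\Gamma=\SL_2(\Z)$ and $Q$ has square discriminant, then $C_Q$ joins two cusps. To define $\CC(f;Q)$, we cut $C_Q$ at a point and move each half by an element of $\SL_2(\Z)$ to a vertical ray ending at $i\infty$. We then insert the factor $e^{-uy}$, continue the integral meromorphically in $u$, and take its constant term at $u=0$. If the constant Fourier coefficient of $f$ vanishes, there is no pole at $u=0$ and this is the regularization of \cite{BFK,BGK}.

\begin{proposition}\label{prop:identity}
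If $\phi$ is a coboundary, then \eqref{eqn:id} holds for all hyperbolic $\gamma\in\Gamma$. For $\Gamma=\SL_2(\Z)$ it also holds for all $Q$ of positive square discriminant.
\end{proposition}

\begin{proof}
We may assume that $\phi=0$, and then the first claim is \eqref{eqn:defect}. For the second, note that $\Psi_Q(z):=\Lambda_Q(\Phi(z))$ is a primitive of $\kappa f(z)Q(z,1)^ndz+\overline{g(z)Q(z,1)^ndz}$, and that $\Psi_{Q|\gamma}(z)=\Psi_Q(\gamma z)$ for $\gamma\in\SL_2(\Z)$. It suffices to show, for $Q=bY(X-x_0Y)$, that the regularized integral of $d\Psi_Q$ from $x_0+iy_0$ to $i\infty$ is $-\Psi_Q(x_0+iy_0)$. The contributions of the two halves of any geodesic between cusps then cancel.

Put $Y=1$ and $q:=e^{2\pi iz}$. Termwise integration of the Fourier expansions gives
\[
\Phi(z)=\sum_{m\neq0}\Big(p_m(X-z)q^m+\widetilde p_m(X-\overline z)\overline q^{\,m}\Big)+c_1(X-z)^{2n+1}+c_2(X-\overline z)^{2n+1}+p_0(X)
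\]
with polynomials $p_m,\widetilde p_m$ and constants $c_1,c_2$. Since $\phi=0$, this is invariant under $(z,X)\mapsto(z+1,X+1)$, so $p_0$ is constant. Up to a constant factor, $\Lambda_Q$ extracts the coefficient of $(X-x_0)^n$. As $n\ge1$, it kills $p_0$. Hence $\Psi_Q(x_0+iy)$ is a combination of $y^{n+1}$ and of functions $y^je^{-2\pi my}$ with $m\neq0$, only finitely many of which have $m<0$. For each of these functions $\chi$, the constant term of $\int_{y_0}^\infty\chi'(y)e^{-uy}dy$ at $u=0$ is $-\chi(y_0)$. This proves the claim.
\end{proof}

We next make \eqref{eqn:defect} explicit. Let $\cR\supset V$ be the space of homogeneous rational functions of degree $2n$ whose poles lie at cusps of $\Gamma$. For a rational function $h(w)$, set
\begin{equation}\label{eqn:star}
h^*:=\prod_{j=1}^{n}\left(2w\frac{d}{dw}-2j+1\right)h .
\end{equation}
This operator multiplies each Taylor coefficient at $0$ by an \emph{odd} integer, which is why the prime $2$ is useful.

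\begin{lemma}\label{lem:residue}
Let $\gamma\in\Gamma$ be hyperbolic and let $F=\phi(\gamma)-E|\gamma+E$ with $E\in\cR$. Let $Z\in\{X,Y\}$, and assume that $Z':=Z|\gamma$ is not proportional to $Z$. Let $h(t^2)$ be the even part, as a function of $t$, of the value of $F$ at the point where $(Z,Z')=(1-t,1+t)$. Then \eqref{eqn:id} holds for $\gamma$ if and only if
\[
h^*\left(\frac{\tr\gamma-2}{\tr\gamma+2}\right)=0 .
\]
\end{lemma}

\begin{proof}
For $K\in\cR$, let $\lambda(K)$ be the difference of the residues of the differential $KQ_\gamma^{-k}(Y\,dX-X\,dY)$ on $\mathbb P^1$ at the two zeros of $Q_\gamma$. These zeros are not cusps and are fixed by $\gamma$, so $\lambda(K|\gamma)=\lambda(K)$. In coordinates in which $Q_\gamma$ is a multiple of $XY$, both $\lambda|_V$ and $\Lambda_{Q_\gamma}$ are non-zero multiples of the coefficient of $X^nY^n$. By \eqref{eqn:defect}, the identity for $\gamma$ is therefore equivalent to $\lambda(F)=0$.

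The form $Z^2-\tr(\gamma)ZZ'+Z'^2$ equals $cQ_\gamma$ if $Z=Y$ and $-bQ_\gamma$ if $Z=X$. At $(Z,Z')=(1-t,1+t)$ its value is $(\tr\gamma+2)(t^2-w)$, where $w:=\frac{\tr\gamma-2}{\tr\gamma+2}>0$. Thus $\lambda(F)$ is a non-zero multiple of the difference of the residues of $F\,(t^2-w)^{-k}dt$ at $\pm\sqrt w$. The odd part of $F$ has equal residues at these points. The even part contributes
\[
\frac1{n!}\frac{d^n}{dw^n}\left(w^{-1/2}h(w)\right)=\frac{w^{-n-1/2}}{2^nn!}\,h^*(w).\qedhere
\]
\end{proof}

Write $T^m:=\sm1m01$ and $L:=\sm1011$. After a conjugation we may assume that $\Gamma$ contains $L$ and $T^\mu$ for some $\mu>0$; for $\SL_2(\Z)$ we take $\mu=1$. By solving a difference equation in polynomials, we can find $E_\infty\in V+\C X^{2n+1}/Y$ and $E_0\in V+\C Y^{2n+1}/X$ with
\[
\phi(T^\mu)=E_\infty|T^\mu-E_\infty,\qquad \phi(L)=E_0|L-E_0 .
\]
We call
\[
r:=E_\infty-E_0=\sum_{j=-1}^{2n+1}\rho_jX^jY^{\ell}
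\]
the \emph{period function} of $(f,g)$. Here and in similar sums below, $\ell:=2n-j$. The two polar terms are like those in Zagier's period function of an Eisenstein series \cite{Zagier}. The $\cR$-valued cocycle $\psi(\gamma):=\phi(\gamma)-E_\infty|\gamma+E_\infty$ satisfies
\begin{equation}\label{eqn:psi}
\psi(T^\mu)=0,\qquad\psi(L)=r-r|L .
\end{equation}
We denote the even and odd parts of a function with respect to its first variable by superscripts $+$ and $-$, and we put
\[
p:=\frac{\partial^2r^+}{\partial X\,\partial Y}.
\]

\begin{lemma}\label{lem:trivial}
If $r^-=0$ and $p=0$, then $\phi$ agrees with a $V$-valued coboundary on the group generated by $T^\mu$ and $L$.
\end{lemma}

\begin{proof}
We have $r=\rho_0Y^{2n}+\rho_{2n}X^{2n}$, so $E_\infty,E_0\in V$. Since $T^\mu$ fixes $Y$ and $L$ fixes $X$, the coboundary of $E_\infty-\rho_0Y^{2n}=E_0+\rho_{2n}X^{2n}$ has the required property.
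\end{proof}

Our progressions are built from the parabolic elements
\[
P_\beta:=(T^\beta L)^{-1}L(T^\beta L)=\begin{pmatrix}1-\alpha\beta&-\beta^2\\ \alpha^2&1+\alpha\beta\end{pmatrix}\qquad(\beta\in\mu\Z,\ \alpha:=1+\beta\neq0).
\]
Note that $P_0=L$ and $\tr(T^mP_\beta)=2+m\alpha^2$. The linear form $U:=\alpha X+\beta Y$ is fixed by $P_\beta$, and $Y|T^mP_\beta=Y+\alpha U$. For $m\in\mu\Z$, the cocycle relation and \eqref{eqn:psi} give $\psi(T^mP_\beta)=W-W|P_\beta$ with $W:=r|T^\beta L+r-r|L$. Writing $W=G(U,Y)$, we obtain
\begin{equation}\label{eqn:psiG}
\psi(T^mP_\beta)=G(U,Y)-G(U,Y+\alpha U).
\end{equation}
Since $\alpha X=U-\beta Y$ and $\alpha(X+Y)=U+Y$, we have
\[
\alpha^{2n}G(U,Y)=r(\alpha U,U+Y)+r(U-\beta Y,\alpha Y)-r(U-\beta Y,U+Y).
\]
After subtracting $r(\alpha U,\alpha Y)$, each term factors:
\begin{equation}\label{eqn:factor}
\alpha^{2n}(G-r)(U,Y)=\sum_j\rho_j\Big((\alpha U)^j-(U-\beta Y)^j\Big)\Big((U+Y)^\ell-(\alpha Y)^\ell\Big).
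\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix an extension $v:\C\to\R\cup\{\infty\}$ of the $2$-adic valuation, with $v(2)=1$, and let $\cO$ be its valuation ring. For a polynomial $F(s)\neq0$, let $v(F)$ be the least valuation of a coefficient. Let $\nu(F)$ and $N(F)$ be the smallest and the largest exponent at which it is attained. All three quantities are additive in products. By factoring $F$, one sees that $\nu(F)$ counts the zeros $\zeta$ with $v(\zeta)>0$ and $N(F)$ counts those with $v(\zeta)\geq0$, with multiplicity. We write $F\approx K$ if $v(F-K)>v(K)$. In this case $v$, $\nu$, and $N$ take the same values on $F$ and $K$.

The proof has two steps. The first, valid for every $\Gamma$, bounds the number of instances of \eqref{eqn:id} in terms of the period function.

\begin{proposition}\label{prop:count}
Let $m$ range over $\mu\Z$.
\begin{enumerate}
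\item Suppose that $r^-\neq0$, and write $\nu(s\,r^-(2s,1))=2e$. Then \eqref{eqn:id} holds for at most $e$ hyperbolic elements $T^mL$ with $v(m)>2$. If $r\in V$, it holds for at most $e-1$ of them.
\item Suppose that $r^-=0$ and $p\neq0$. Let $\beta=4\eps\in\mu\Z$ with $0\neq\eps\in\cO$, and write $\nu(p(2\eps s,1))=2e-1$. Then \eqref{eqn:id} holds for at most $e-1$ hyperbolic elements $T^mP_\beta$ with $v(m)>2+2v(\eps)$.
\end{enumerate}
\end{proposition}

For the proof we need an elementary congruence.

\begin{lemma}\label{lem:binom}
Let $a,b,c\in\cO[s]$ with $a^2-b^2=4c$, and let $j\geq2$ be even. Then
\[
a^j-b^j\in2jc\left(b^{j-2}+2\cO[s]\right).
\]
\end{lemma}

\begin{proof}
Expanding $(b^2+4c)^{j/2}$ gives
\[
a^j-b^j=2jc\sum_{i=1}^{j/2}\binom{j/2-1}{i-1}\frac{(4c)^{i-1}}{i}\,b^{j-2i},
\]
and $v(4^{i-1}/i)\geq1$ for $i\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
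In case (1), put $\beta=0$ and $\eps=1$, so that $G=r$. In case (2), both $r$ and $G$ are polynomials. In either case $\alpha\in1+4\cO$, and we can write $G^-=\sum\eta_jU^jY^\ell$, summed over odd $j$ with $-1\le j\le2n+1$. We claim that $G^-\neq0$ and
\begin{equation}\label{eqn:nuG}
\nu\left(s\,G^-(2\eps s,1)\right)=2e .
\end{equation}

Only case (2) requires an argument. Substitute $(U,Y)=(2\eps s,1)$ in \eqref{eqn:factor}. Only even $j,\ell\geq2$ contribute. We have
\begin{align*}
(\alpha s)^2-(s-2)^2&=4\left((2\eps+4\eps^2)s^2+s-1\right),\\
(1+2\eps s)^2-\alpha^2&=4\eps\left(s+\eps s^2-2-4\eps\right).
\end{align*}
By Lemma \ref{lem:binom}, the two factors in the $j$th term of \eqref{eqn:factor} therefore lie in
\[
2j(2\eps)^j\left(s^{j-2}(1+s)+2\cO[s]\right)\qquad\text{and}\qquad2\ell\eps\left(s(1+\eps s)+2\cO[s]\right).
\]
The odd part of their product lies in $8\eps^2j\ell(2\eps)^{j-1}\left(s^{j-1}(1+\eps s^2)+2\cO[s]\right)$. Since $r$ is even, summing over $j$ yields
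\[
\alpha^{2n}G^-(2\eps s,1)\approx8\eps^2(1+\eps s^2)\,p(2\eps s,1),
\]
which proves \eqref{eqn:nuG}.

Now apply Lemma \ref{lem:residue} to $\gamma=T^mP_\beta$, with $F=\psi(\gamma)$ and $Z=Y$. By \eqref{eqn:psiG},
\[
h(t^2)=G^-(2t/\alpha,1-t)-G^-(2t/\alpha,1+t).
\]
This function does not depend on $m$, and $(1-w)h(w)$ is a polynomial. The identity \eqref{eqn:id} for $\gamma$ says that $h^*$ vanishes at $w_m:=m\alpha^2/(m\alpha^2+4)$. For the $m$ under consideration, the $w_m$ are distinct and non-zero, and $v(w_m)=v(m)-2>2v(\eps)$.

For odd $\ell\ge-1$ we have $(1+t)^\ell-(1-t)^\ell\in2t\left(\ell+t^2\Z[[t^2]]\right)$. Since \eqref{eqn:star} multiplies Taylor coefficients by odd integers,
\[
h^*(w)=\sum_{j\text{ odd}}2^{j+1}\alpha^{-j}\eta_j\,w^{(j+1)/2}u_j(w),
\]
where each $u_j\in\Z[[w]]$ has odd constant term. By \eqref{eqn:nuG}, the least valuation of a Taylor coefficient of $h^*(\eps^2w)$ is first attained at $w^e$. The same is then true for the polynomial $(1-\eps^2w)^kh^*(\eps^2w)$. Hence $h^*$ has exactly $e$ zeros with $v(w)>2v(\eps)$. If $G$ is a polynomial, then $\eta_{-1}=0$ and one of these zeros is $w=0$. Both statements follow.
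\end{proof}

For the second step let $\Gamma=\SL_2(\Z)$ and $S:=\sm0{-1}10$. We have $\psi(-1)=\psi(T)=0$. The relations $S^2=-1$ and $L=ST^{-1}S^{-1}=TST$ thus give
\[
\psi(S)|S=-\psi(S),\qquad\psi(L)=\psi(S)-\psi(S)|L=\psi(S)|T .
\]
In particular $E_0:=E_\infty-\psi(S)=E_\infty|S-\phi(S)$ is an admissible choice, which we make from now on. Then $r=\psi(S)$ satisfies $r(-X,Y)=-r(Y,X)$ and the three-term equation $r=r|T+r|L$ familiar from \cite{LZ}. So $r^-$ is the symmetric and $r^+$ the antisymmetric part of $r$. The three-term equation is preserved by interchanging $X$ and $Y$, and hence holds for both parts. We use it in the form
\begin{equation}\label{eqn:three}
r^\pm(X,Y)=r^\pm(X-Y,Y)-r^\pm(X-Y,X).
\end{equation}
The following $2$-adic valence bound rests on the fact that zeros in one small disc force about as many zeros in each of five other discs.

\begin{proposition}\label{prop:valence}
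Let $\Gamma=\SL_2(\Z)$. If $r^-\neq0$, then $\nu(s\,r^-(2s,1))\le2d_k$. If $p\neq0$, then $\nu(p(2s,1))\le2d_k-1$.
\end{proposition}

\begin{proof}
Let $F\neq0$ be one of the binary forms $XYr^-$ and $p$. The first has degree $2k$, is symmetric, and is even in each variable. The second has degree $2k-4$, is antisymmetric, and is odd in each variable. Put
\[
F_0(s):=F(2s,1),\qquad F_1(s):=F(1,1-2s)=\pm F(1-2s,1).
\]
Let $\zeta$ run through the zeros of $F(X,1)$, with multiplicity. For $a\in\{0,1\}$, the number of $\zeta$ with $v(\zeta-a)\geq1$ is $N(F_a)$. Let $b_a$ be the number of $\zeta$ with $0<v(\zeta-a)<1$, and let $\sigma_a$ be the sum of $v(\zeta-a)$ over these zeros. Note that $b_a>\sigma_a$ whenever $\sigma_a>0$.

We record four facts. First, factoring $F(X,1)$ into linear factors gives
\begin{equation}\label{eqn:jensen}
v(F_a)=v(F(X,1))+N(F_a)+\sigma_a .
\end{equation}
Second, the zeros of $F$ in $\mathbb P^1$ are permuted by $\zeta\mapsto1/\zeta$, and the three regions $v(\zeta)>0$, $v(1/\zeta)>0$, and $v(\zeta-1)>0$ are disjoint. Hence
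\begin{equation}\label{eqn:degree}
\deg F\geq2\big(N(F_0)+b_0\big)+N(F_1)+b_1 .
\end{equation}
Third, $F_1(1-s)=\pm F_1(s)$, so that
\begin{equation}\label{eqn:double}
N_1:=N(F_1)\geq2\nu(F_1).
\end{equation}
Fourth, the symmetries of $F$ give $F(\pm i,1)=(-1)^kF(\pm i,1)$. Since $v(\pm i-1)=\frac12$,
\begin{equation}\label{eqn:kodd}
b_1\geq2\quad\text{and}\quad\sigma_1\geq1\qquad\text{if $k$ is odd.}
\end{equation}
Recall also that $d_k=\lfloor k/6\rfloor$ for even $k$ and $d_k=\lfloor(k-3)/6\rfloor$ for odd $k$.

Suppose that $F=XYr^-$, and write $\nu(F_0)=2e$. By \eqref{eqn:three},
\[
F_0=\sum_{j\text{ odd}}\rho_j(2s)^{j+1},\qquad
F_1=\sum_{j\text{ odd}}\rho_j(2s)^{j+1}\,\frac{(1-2s)^{\ell+1}-(1-2s)}{2s}.
\]
As $\ell\geq-1$ is odd, the last fraction lies in $1+2\Z[s]$. Thus $F_1\approx F_0$. It follows that $N(F_0)=N_1$, that $N_1\geq4e$ by \eqref{eqn:double}, and that $\sigma_0=\sigma_1$ by \eqref{eqn:jensen}. Now \eqref{eqn:degree} gives $2k\geq3N_1\geq12e$. If $k$ is odd, then $b_0,b_1\geq2$ by \eqref{eqn:kodd}, and so $2k\geq12e+6$. In both cases $e\le d_k$.

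Suppose next that $F=p$, and write $\nu(F_0)=2e-1$. Differentiating \eqref{eqn:three} gives
\[
p(X,Y)=\sum_{j,\ell\geq2\text{ even}}j\ell\rho_j(X-Y)^{j-1}\left(X^{\ell-1}+Y^{\ell-1}+(j-1)\frac{X^\ell-Y^\ell}{\ell(X-Y)}\right).
\]
Lemma \ref{lem:binom} shows that $1-(1-2s)^\ell\in2\ell s(1-s)(1+2\cO[s])$. At $(X,Y)=(1,1-2s)$ the large bracket therefore lies in $1+s+2\cO[s]$. Since $F_0=\sum j\ell\rho_j(2s)^{j-1}$, with the same range of summation, we get $F_1\approx(1+s)F_0$. Hence
\[
N(F_0)=N_1-1,\qquad N_1\geq4e-2,\qquad\sigma_0=\sigma_1+1 .
\]
In particular $b_0\geq2$, and \eqref{eqn:degree} gives $2k-4\geq3N_1+2\geq12e-4$, that is, $k\geq6e$. If $k$ is odd, then $b_1\geq2$ and $b_0\geq3$ by \eqref{eqn:kodd}. This gives $2k-4\geq3N_1+6\geq12e$, and so $k\geq6e+3$ by parity. Again $e\le d_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cobound} and Proposition \ref{prop:identity}, (1) implies (2), which clearly implies (3).

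Assume (3). The form attached to $T^mL$ is $[1,-m,-m]$, and
\[
[1,-m,-m]\sim[1,-m-2,1]\sim[1,m+2,1].
\]
This is the class of $A_j$ if we take $m=4j$ for even $j$ and $m=-4j-4$ for odd $j$. These values of $m$ are distinct non-zero multiples of $8$. If $r^-\neq0$, then by Propositions \ref{prop:count} (1) and \ref{prop:valence} the identity holds for at most $d_k$ of the $A_j$. Hence $r^-=0$.

Next take $\eps=-1$, so that $P_{-4}=\sm{-11}{-16}{9}{13}$. The form attached to the hyperbolic element $T^{-8j}P_{-4}$ is $[9,72j+24,104j+16]$, and $X\mapsto X-Y$ turns it into $B_j$. If $p\neq0$, then Propositions \ref{prop:count} (2) and \ref{prop:valence} show that $d_k\ge1$ and that the identity holds for at most $d_k-1$ of the $B_j$. Hence $p=0$. Since $T$ and $L$ generate $\SL_2(\Z)$, Lemmas \ref{lem:trivial} and \ref{lem:cobound} give (1).

We prove minimality for general $\Gamma$. By the Eichler--Shimura theorem, the cocycle of a non-zero pair $(f,g)\in M_{2k}(\Gamma)\times S_{2k}(\Gamma)$ is not a coboundary. (A coboundary forces the constant terms of $f$ to vanish, and for cusp forms see \cite[Chapter 8]{Shimura}.) Each instance of \eqref{eqn:id} imposes two real linear conditions on $(f,g)$. Any set of fewer than $\dim M_{2k}(\Gamma)+\dim S_{2k}(\Gamma)$ instances is thus satisfied by a non-zero pair, for which (1) fails by Lemma \ref{lem:cobound}. For $\SL_2(\Z)$ this sum of dimensions is $2d_k+1$.
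\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:basis}]
Part (1) is the case $g=0$ of Theorem \ref{thm:main}. For (2), let $0\neq f\in S_{2k}$ and $g=0$, and choose $\Phi$ to vanish at $i\infty$. We may then take $E_\infty=0$, and $r\in V$ is a non-zero multiple of the period polynomial of $f$. A non-zero cusp form has a non-zero odd period polynomial \cite[Section 1]{KZ}, so $r^-\neq0$. By Propositions \ref{prop:count} (1) and \ref{prop:valence}, at most $d_k-1$ of the numbers $\CC(f;A_j)$ vanish. The $j$th series in (2) is a cusp form whose Petersson product with $f$ is a non-zero constant times $\CC(f;A_j)$ \cite{Katok,KZ}. Hence any $d_k$ of these series have trivial orthogonal complement in $S_{2k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

We begin by constructing the progressions. After conjugating $\Gamma$ and, if necessary, inverting the two parabolic generators, we may assume that they are $L$ and $T^\mu$ with $\mu>0$. Choose $\beta=4\eps\in\mu\N$ with $v(\eps)\geq0$, and $m_0\in\mu\N$ with $v(m_0)>2+2v(\eps)$. Put
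\[
\cP_1:=\left(T^{jm_0}L\right)_{j\in\N},\qquad\cP_1':=\left(T^{jm_0}P_\beta\right)_{j\in\N}.
\]
All of these elements have trace greater than $2$.

Let $\gamma_i=\sm abcd$, for $2\le i\le\varrho-1$, be one of the remaining generators. Replacing it by $L\gamma_i$ if necessary, we have $c\neq0$. After multiplying on the left by a large power of $T^\mu$, we may assume that $\gamma_i$ is hyperbolic and that $bc(a-d)\neq0$. Put
\[
\cP_i:=\left(T^{\pm j\mu}\gamma_i\right)_{j\in\N},\qquad\cP_i':=\left(L^{\pm j}\gamma_i\right)_{j\in\N},
\]
choosing each sign so that the trace, which is $a+d\pm j\mu c$ or $a+d\pm jb$, increases in absolute value for $j\geq0$.

\begin{lemma}\label{lem:generator}
Suppose that $\phi(T^\mu)=\phi(L)=0$, and let $i\geq2$. If \eqref{eqn:id} holds for $k$ members of $\cP_i$ and $k-1$ members of $\cP_i'$, then $\phi(\gamma_i)=0$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_i$. On both progressions $\phi$ has the constant value $F:=\phi(\gamma)$. Let $\iota$ be the linear involution which interchanges $Y$ and $Y|\gamma$, and let $\iota'$ be the one which interchanges $X$ and $X|\gamma$. Both have determinant $-1$ and trace $0$. By the proof of Lemma \ref{lem:residue}, both fix $Q_\gamma$.

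Apply Lemma \ref{lem:residue} with $E=0$ and $Z=Y$. For $\gamma$ and for all members of $\cP_i$ we obtain the same $h$, a polynomial of degree at most $n$. The traces are distinct, so $h^*$ has $n+1$ distinct zeros, and $h=0$. This means that $F|\iota=-F$, and it shows that \eqref{eqn:id} holds for $\gamma$ itself. The same argument with $Z=X$, applied to $\gamma$ and the $k-1$ members of $\cP_i'$, now gives $F|\iota'=-F$.

If $\iota'=\pm\iota$, then $Y|\gamma\iota=Y$ and $X|\gamma\iota=\pm X$. Comparing determinants gives $\gamma\iota=\sm{-1}001$, and hence $0=\tr\iota=a-d$, which we excluded. So $\iota\iota'\neq\pm1$ is an element of $\SL_2(\R)$ fixing the indefinite form $Q_\gamma$. It is therefore hyperbolic, and its only invariants in $V$ are the multiples of $Q_\gamma^n$. Thus $F$ is such a multiple and is fixed by $\iota$. Together with $F|\iota=-F$ this gives $F=0$.
\end{proof}

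\begin{proof}[Proof of Theorem \ref{thm:general}]
As before, (1) implies (2), and (2) implies (3). Assume (3). If $r^-\neq0$, then $s\,r^-(2s,1)$ has degree at most $2k$. Proposition \ref{prop:count} (1) then allows the identity for at most $k$ members of $\cP_1$, so $r^-=0$. If $p\neq0$, then $k\geq3$ and $p(2\eps s,1)$ has degree at most $2k-5$. Proposition \ref{prop:count} (2) then allows the identity for at most $k-3$ members of $\cP_1'$, so $p=0$.

By Lemma \ref{lem:trivial}, we may change $\Phi$ by a constant so that $\phi(T^\mu)=\phi(L)=0$. By Lemma \ref{lem:generator}, $\phi$ then vanishes on all generators, and Lemma \ref{lem:cobound} gives (1).

Finally, suppose that $\Gamma$ has genus $g_\Gamma$, no elliptic points, and $c_\Gamma\geq3$ cusps. In the standard presentation of $\Gamma/\{\pm1\}$, the single relation eliminates one of the $c_\Gamma$ parabolic generators. This leaves $\varrho=2g_\Gamma+c_\Gamma-1$ generators, at least two of which are parabolic with different fixed points. By the Riemann--Roch theorem,
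\[
\dim M_{2k}(\Gamma)+\dim S_{2k}(\Gamma)=(2k-1)(2g_\Gamma-2+c_\Gamma)=(2k-1)(\varrho-1).
\]
That no smaller number of conditions suffices was shown in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
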